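\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cmso}{\ensuremath{\mathsf{CMSO}_2}}
\newcommand{\wei}{\mathfrak{w}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\type}{\mathsf{type}}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\Solve}{\mathsf{Solve}}
\renewcommand{\phi}{\varphi}

\title{Large induced sparse subgraphs in $C_{>t}$-free graphs:\\ a shorter proof and a faster algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

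\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$C_{>t}$-free} if all its induced cycles have at most $t$ vertices. Gartland, Lokshtanov, Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski [STOC 2021] showed that in such a graph, a heaviest $d$-degenerate induced subgraph satisfying a fixed \cmso{} sentence can be found in time $n^{\Oh(\log^3 n)}$, and in time $n^{\Oh(\log^2 n)}$ when the graph is $P_t$-free. We give a short proof of their theorem, which moreover achieves time $n^{\Oh(\log^2 n)}$ on all $C_{>t}$-free graphs. It rests on one combinatorial lemma: separators dominated by $t$ vertices can be chosen, one after another, so that a constant fraction of them share a vertex. The same lemma shows that $d$-degenerate $C_{>t}$-free graphs have treewidth $\Oh((d+1)^2t^2)$.
\end{abstract}

\section{Introduction}

The \textsc{Maximum Weight Independent Set} (\textsc{MWIS}) problem asks for a heaviest set of pairwise nonadjacent vertices in a vertex-weighted graph. Two families of classes are prominent in the study of its complexity: \emph{$P_t$-free} graphs, which have no induced path on $t$ vertices, and the more general \emph{$C_{>t}$-free} graphs, whose induced cycles have at most $t$ vertices. Polynomial-time algorithms are known for $P_6$-free graphs~\cite{GKPP} and for $C_{>4}$-free graphs~\cite{ACPRT}. For every fixed $t$, Gartland and Lokshtanov~\cite{GL} solved \textsc{MWIS} on $P_t$-free graphs in quasipolynomial time, and Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski~\cite{PPR} found a simpler algorithm with running time $n^{\Oh(\log^2 n)}$.

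These five authors then proved a far more general theorem~\cite{GLPPR}. There, the input is any $C_{>t}$-free graph, and the solution is an induced subgraph of bounded degeneracy with a property defined in \cmso, that is, in monadic second-order logic with edge set quantifiers and modular counting. The running time is $n^{\Oh(\log^3 n)}$, or $n^{\Oh(\log^2 n)}$ on $P_t$-free graphs. The proof is long. It guesses a degeneracy ordering piece by piece, drives two branching strategies by potentials on buckets of tripods and links, and maintains a growing tree decomposition annotated with logical types.

Some of this machinery has since been simplified. Lokshtanov, Pilipczuk, and Rz\k{a}\.zewski~\cite{LPR} introduced \emph{signatures}, which succinctly describe the \cmso{} behavior of a bounded-treewidth graph with a large boundary. Nikabadi and Rz\k{a}\.zewski~\cite{NR} combined the tools of~\cite{LPR} with a lighter branching scheme. They obtained a quasipolynomial-time algorithm for solutions of bounded treewidth in graphs of bounded induced $P_t$-packing branchwidth, which include the $P_t$-free graphs. For $C_{>t}$-free graphs we know of no earlier proof other than that of~\cite{GLPPR}.

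\paragraph*{Our results.}
We give a short proof of the main theorem of~\cite{GLPPR}, in the following stronger form.

\begin{theorem}\label{thm:main}
For all nonnegative integers $d,t$ and every \cmso{} sentence $\phi$, the following problem can be solved in time $n^{\Oh(\log^2 n)}$. Given an $n$-vertex $C_{>t}$-free graph $G$ and weights $\wei\colon V(G)\to\mathbb{N}$, find a heaviest set $S\subseteq V(G)$ for which $G[S]$ is $d$-degenerate and satisfies $\phi$, or report that there is none.
\end{theorem}

Since $P_t$-free graphs are $C_{>t}$-free, this covers both running time bounds of~\cite{GLPPR}. The only results we use without proof are Bodlaender's algorithm for treewidth and Courcelle's theorem, in its standard formulation through types.

\paragraph*{Degeneracy and treewidth.}
To handle \cmso, one needs to know that solutions have bounded treewidth. Qualitatively, this follows from a theorem of Wei\ss auer~\cite{Wei}. The bound $(dt)^{\Oh(t)}$ is derived in~\cite{GLPPR} from brambles of congestion two, shallow topological minors, and a probabilistic argument. In our approach, a polynomial bound is a quick consequence of the lemma that also underlies the algorithm.

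\begin{theorem}\label{thm:tw}
For $d\geq 0$ and $t\geq 3$, every $d$-degenerate $C_{>t}$-free graph has treewidth at most $147(d+1)^2t^2$.
\end{theorem}

\paragraph*{Origins of the ideas.}
Collecting many dominated separators while keeping each vertex in few of them is the idea of Gartland and Lokshtanov~\cite{GL}. For $P_t$-free graphs, our key Lemma~\ref{lem:game} is essentially their observation. Dominated separators have also been iterated to bound width parameters, see e.g.~\cite{CCLMS}. The two cases in our proof of Lemma~\ref{lem:game} correspond to the primary and secondary branching of~\cite{GLPPR}, and Claim~\ref{cl:first} is a form of their tripod argument. Section~\ref{sec:framework} combines multiplicative weights~\cite{AHK} with the degree ordering of Kleitman and Winston~\cite{KW}. Its output is akin to the containers of~\cite{ACPRT}. Signatures (Lemma~\ref{lem:sig}) are due to~\cite{LPR}, and the tools of that paper are used within a quasipolynomial recursion already in~\cite{NR}.

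To our knowledge, three things are new: Lemma~\ref{lem:game} for $C_{>t}$-free graphs (its Claim~\ref{cl:second} is what saves a logarithm), the procedure of Section~\ref{sec:framework} that replaces branching, and the proof of Theorem~\ref{thm:tw}.

\section{Overview}

In a connected $C_{>t}$-free graph one can find a path $X$ on at most $t$ vertices such that $N[X]$ is a balanced separator. Suppose that vertices are gradually deleted from the graph, and that whenever a component with most of the vertices survives, we choose such a path $X_i$ in it. If the graph is $P_t$-free, then the sets $N[X_i]$ must overlap. Indeed, a shortest path between two random vertices of the last component has fewer than $t$ vertices, and it meets each $N[X_i]$ with constant probability. Hence some vertex lies in a constant fraction of the sets $N[X_i]$. In Section~\ref{sec:strategy} we show that in $C_{>t}$-free graphs the sets $X_i$ can be chosen so that this remains true.

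Consequently, any way of deleting vertices that keeps the overlap low must soon destroy the large component. We use two such ways.

\paragraph*{Bounding the treewidth.}
In a $d$-degenerate graph we delete the sets $X_i$ and the few vertices that have more than $d$ neighbors in their union. The overlap then never exceeds $d+1$, so after a constant number of rounds we have a balanced separator of constant size (Section~\ref{sec:tw}).

\paragraph*{Finding the solution.}
In the algorithm, only the unknown solution $S$ is sparse. We give each vertex a \emph{load}, exponential in the number of sets $N[X_i]$ containing it. In each round we guess a constant number of vertices of $S$, those with the most loaded neighborhoods. This lets us delete a set that contains few vertices of $S$ and almost pays for the next increase of loads. After $\Oh(\log n)$ rounds, the deleted vertices form a balanced separator with $\Oh(\log n)$ vertices of $S$ (Section~\ref{sec:framework}). We guess these vertices and recurse on both sides. Each subproblem then attaches to the rest of $S$ through $\Oh(\log^2 n)$ vertices, and signatures leave $n^{\Oh(\log^2 n)}$ partial solutions to remember (Section~\ref{sec:mso}).

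\section{Preliminaries}

Graphs are finite and simple, and logarithms are binary. We fix $d\geq 0$ and $t\geq 3$; increasing $t$ only enlarges the class of $C_{>t}$-free graphs. For a vertex set $A$ of a graph $G$, the set $N[A]$ consists of $A$ and all its neighbors in $G$, and $N(A)=N[A]\setminus A$. Sets $A$ and $B$ \emph{touch} if $N[A]\cap B\neq\emptyset$. A set is \emph{connected} if it is nonempty and induces a connected graph. We identify paths and components with their vertex sets, and $\inte Q$ is the set of internal vertices of a path $Q$. A \emph{measure} on $G$ is a probability distribution on $V(G)$.

\subsection{Long cycles and degeneracy}

We use $C_{>t}$-freeness only through the following observation.

\begin{lemma}\label{lem:hole}
Let $Q$ be an induced path on at least $t$ vertices in a $C_{>t}$-free graph. If a connected set $K$ contains a neighbor of each endpoint of $Q$, then $K$ touches $\inte Q$.
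\end{lemma}
\begin{proof}
Otherwise $K$ is disjoint from $N[\inte Q]\supseteq Q$. Take a shortest path between the endpoints of $Q$ with all internal vertices in $K$. Together with $Q$, it forms an induced cycle on more than $t$ vertices.
\end{proof}

A graph is \emph{$d$-degenerate} if each nonempty vertex set contains a vertex with at most $d$ neighbors in that set. This is expressible in \cmso, and it implies that any $r$ vertices span at most $dr$ edges. For $Y\subseteq V(G)$, let
\[
\cl(Y)=Y\cup\{v\in V(G) : v\text{ has more than $d$ neighbors in }Y\}.
\]

\begin{lemma}\label{lem:cl}
If $G[S]$ is $d$-degenerate and $Y\subseteq S$, then $|\cl(Y)\cap S|\leq (d+1)|Y|$.
\end{lemma}
\begin{proof}
Let $U=(\cl(Y)\cap S)\setminus Y$. Counting the edges of $G[Y\cup U]$ gives $(d+1)|U|\leq d(|Y|+|U|)$, so $|U|\leq d|Y|$.
\end{proof}

\subsection{Treewidth and \texorpdfstring{\cmso}{CMSO2} types}

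For fixed $k$, a tree decomposition of width at most $k$ can be computed in polynomial time if one exists~\cite{Bod}. By duplicating bags, we can make it rooted with at most two children per node.

The union of graphs is obtained by taking the union of their vertex sets and the union of their edge sets. Let $\psi$ be a \cmso{} sentence, and let $F,F'$ be graphs with $B\subseteq V(F)\cap V(F')$. We call $F$ and $F'$ \emph{$\psi$-equivalent over $B$} if
\[
K\cup F\models\psi\iff K\cup F'\models\psi
\]
for every graph $K$ with $V(K)\cap(V(F)\cup V(F'))\subseteq B$.

\begin{proposition}[Courcelle~\cite{Cou}; see also~\cite{CE} and {\cite[Section~2]{LPR}}]\label{prop:types}
Fix integers $k,\ell$ and a \cmso{} sentence $\psi$. On graphs $F$ of treewidth at most $k$, one can test $F\models\psi$ in polynomial time. Moreover, to each such $F$ and each tuple $\bar b$ of at most $\ell$ distinct vertices of $F$ one can assign, in polynomial time, an element $\type(F,\bar b)$ of a fixed finite set so that:
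\begin{itemize}[nosep]
\item isomorphic pairs $(F,\bar b)$ have the same type; and
\item if $\type(F,\bar b)=\type(F',\bar b)$, then $F$ and $F'$ are $\psi$-equivalent over the set of entries of $\bar b$.
\end{itemize}
\end{proposition}

\section{Separator framework}\label{sec:framework}

\subsection{The game}

Let $\mu$ be a measure on a graph $G$. A vertex set is \emph{big} if it is connected and has measure greater than $5/6$. Any two big sets intersect. Hence an induced subgraph of $G$ has at most one big component, and this component can only shrink as vertices are deleted.

Consider the following game on $(G,\mu)$. In round $i=1,2,\ldots$ an adversary presents a big set $H_i$, with $H_i\subseteq H_{i-1}$ if $i>1$. We answer with a set $X_i\subseteq H_i$ of at most $t$ vertices. Our key lemma, proved in Section~\ref{sec:strategy}, is the following.

\begin{lemma}\label{lem:game}
For every $C_{>t}$-free graph $G$ and measure $\mu$ on $G$, there is a strategy of answering with the following property. After any number $m\geq 1$ of rounds, there are $j\leq m$ and $v\in H_j$ such that $v\in N[X_i]$ for at least $m/(21t)$ indices $i\leq j$.
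\end{lemma}

The strategy is used only in the analysis, so we never need to compute it.

\subsection{Guessing a separator}

A vertex set $Z$ of an $n$-vertex graph $G$ is a \emph{balanced separator} if no component of $G-Z$ has more than $5n/6$ vertices.

\begin{lemma}\label{lem:family}
There is a constant $\gamma=\gamma(d,t)$ such that the following holds. Given a $C_{>t}$-free graph $G$ on $n\geq 1$ vertices, one can compute in time $(2n)^{\Oh(\log 2n)}$ a family $\mathcal{Z}(G)$ of balanced separators such that whenever $G[S]$ is $d$-degenerate, some $Z\in\mathcal{Z}(G)$ satisfies $|Z\cap S|\leq\gamma\log 2n$.
\end{lemma}
\begin{proof}
Let $M=84(d+1)t^2$ and $m=\lfloor 42t^2\log n\rfloor+1$. The following nondeterministic procedure maintains a set $R$ of remaining vertices and a \emph{load} $\lambda(v)$ for every vertex $v$. Initially, $R=V(G)$ and all loads equal $1$. Round $i=1,\ldots,m$ has four steps.
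\begin{enumerate}[nosep]
\item Sort the vertices $v\in R$ by nonincreasing \emph{score} $\lambda(N[v]\cap R)$, breaking ties in a fixed way.
\item Guess a set $Y_i\subseteq R$ of size $M$. Remove from $R$ the shortest prefix of the order that contains $Y_i$, and also all vertices of $\cl(Y_i)$.
\item If $V(G)\setminus R$ is a balanced separator, output it and stop.
\item Guess a set $X_i\subseteq R$ of size at most $t$. Multiply the load of each vertex of $N[X_i]$ by $1+1/t$.
\end{enumerate}
A run that cannot make a guess, or that completes all $m$ rounds, outputs nothing. Let $\mathcal{Z}(G)$ consist of $V(G)$ and the outputs of all runs. There are at most $(n+1)^{(M+t)m}$ runs and each takes polynomial time, which gives the time bound.

Let $G[S]$ be $d$-degenerate. It suffices to find $Z\in\mathcal{Z}(G)$ with $|Z\cap S|\leq (d+1)Mm$. We may assume that $|S|>(d+1)Mm$, for otherwise $Z=V(G)$ works. Consider the following run.

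In Step~2, let $Y_i$ consist of the first $M$ vertices of $S\cap R$ in the order. The removed prefix then meets $S$ exactly in $Y_i$. So by Lemma~\ref{lem:cl}, each round removes at most $(d+1)M$ vertices of $S$. In particular, there are always enough vertices to choose $Y_i$, and any output of this run is as required.

In Step~4, the graph $G[R]$ has a component $H_i$ that is big for the uniform measure on $G$. We present $H_i$ in the game and let $X_i$ be the answer given by Lemma~\ref{lem:game}. It remains to show that this run has an output.

\begin{claim}\label{cl:load}
A round multiplies the total load $\lambda(R)$ by at most $1+d/M$.
\end{claim}
\begin{claimproof}
Let $R$ and $\lambda$ be as at the start of round $i$, and let $\theta$ be the smallest score in $Y_i$. A vertex outside $\cl(Y_i)$ belongs to $N[y]$ for at most $d$ vertices $y\in Y_i$. Therefore
\[
M\theta\ \leq\ \sum_{y\in Y_i}\lambda(N[y]\cap R)\ \leq\ M\cdot\lambda(\cl(Y_i)\cap R)+d\cdot\lambda(R).
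\]
So Step~2 removes load at least $\theta-\frac{d}{M}\lambda(R)$. All vertices that survive Step~2 have score at most $\theta$, so Step~4 adds load at most $\frac1t\cdot|X_i|\cdot\theta\leq\theta$ to the remaining vertices.
\end{claimproof}

Suppose that the run completes all $m$ rounds, and take $j$ and $v$ from Lemma~\ref{lem:game}. At the end of round $j$ we have $v\in R$. Using $(1+1/t)^t\geq 2$, Claim~\ref{cl:load}, and $1+x\leq 4^x$ for $x\geq 0$, we obtain at that moment
\[
2^{m/(21t^2)}\ \leq\ \lambda(v)\ \leq\ \lambda(R)\ \leq\ n(1+d/M)^m\ \leq\ n\cdot 2^{m/(42t^2)}.
\]
Thus $m\leq 42t^2\log n$, contrary to the choice of $m$.
\end{proof}

\section{Separator strategy: choosing paths in \texorpdfstring{$C_{>t}$}{C>t}-free graphs}\label{sec:strategy}

We now prove Lemma~\ref{lem:game}. Throughout the section, $G$ is a $C_{>t}$-free graph with a measure $\mu$.

\subsection{Gy\'arf\'as paths}

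The next lemma is the path argument of Gy\'arf\'as~\cite{Gya}, adapted to separators in~\cite{BLMPTL} and to $C_{>t}$-free graphs in~\cite{CPPT}. We include a proof for completeness.

\begin{lemma}\label{lem:gyarfas}
Every connected set $H$ contains a nonempty induced path $X$ on at most $t$ vertices such that each component of $G[H]-N[X]$ has measure at most $1/2$.
\end{lemma}
\begin{proof}
Call a set \emph{heavy} if its measure exceeds $1/2$; any two heavy sets intersect. Call a nonempty induced path $X\subseteq H$ \emph{good} if $G[H]-N[X]$ has no heavy component.

We first grow a good path $x_1,x_2,\ldots$ from an arbitrary $x_1\in H$. Let $C_0=H$, and let $C_i$ denote the heavy component of $G[H]-N[\{x_1,\ldots,x_i\}]$. We maintain that $N[x_i]$ meets $C_{i-1}$. If $x_1,\ldots,x_i$ is not good, then $C_i$ exists and $C_i\subsetneq C_{i-1}$. As $C_{i-1}$ is connected, some $x_{i+1}\in C_{i-1}\setminus C_i$ has a neighbor in $C_i$. This vertex lies in $N(\{x_1,\ldots,x_i\})$ but not in $N[\{x_1,\ldots,x_{i-1}\}]$, so it extends the induced path. Since the sets $C_i$ shrink, we eventually reach a good path.

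Let $X$ be a shortest good path, and suppose $|X|>t$. For each endpoint $x$ of $X$, the graph $G[H]-N[X\setminus\{x\}]$ has a heavy component. This component avoids $x$, and it contains a neighbor of $x$ because $X$ is good. The two components obtained in this way intersect, so their union is connected. The union does not touch $\inte X$, contradicting Lemma~\ref{lem:hole}.
\end{proof}

\subsection{The strategy}

For a connected set $H$ and $c\in H$, let $\Ball_H(c,r)$ be the set of vertices at distance at most $r$ from $c$ in $G[H]$. We call $H$ \emph{compact} if it has a vertex $c$, its \emph{center}, such that each component of $G[H]-\Ball_H(c,2t)$ has measure at most $1/6$. The strategy has two phases.

\paragraph*{First phase.}
As long as all the presented sets are compact, we answer $H_i$ with the path $X_i$ given by Lemma~\ref{lem:gyarfas}.

\begin{claim}\label{cl:first}
If round $p$ belongs to the first phase, then some vertex of $H_p$ lies in $N[X_i]$ for at least $p/(20t)$ indices $i\leq p$.
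\end{claim}
\begin{claimproof}
Let $H=H_p$ and let $c$ be its center. The \emph{depth} of a vertex of $H$ is its distance from $c$ in $G[H]$, and the \emph{branches} are the components of $G[H]-\Ball_H(c,2t)$. For each $u\in H$, fix a shortest $c$--$u$ path $P_u$ in $G[H]$, and let $T_u$ consist of its vertices of depth at most $3t$.

Fix $i\leq p$. Each $u\in H$ is of one of three kinds:
\begin{enumerate}[nosep,label=(\alph*)]
\item $X_i$ does not touch $P_u$;
\item $X_i$ touches $P_u$, but not $T_u$;
\item $X_i$ touches $T_u$.
\end{enumerate}
Since $H\subseteq H_i$, every vertex of kind (a) lies in the same component of $G[H_i]-N[X_i]$ as $c$. So these vertices have total measure at most $1/2$.

The vertices of kind (b) have depth greater than $3t$, and we show that they all lie in one branch. Suppose that $u$ and $u'$ are of kind (b) and lie in different branches. Let $Q$ be the subpath of $P_u$ formed by the $t$ vertices of depths $2t+1,\ldots,3t$, and let
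\[
K=(P_u\setminus Q)\cup P_{u'}\cup X_i.
\]
The set $K$ is connected: the part of $P_u$ before $Q$ shares $c$ with $P_{u'}$, and $X_i$ touches both $P_{u'}$ and the part of $P_u$ after $Q$. It also contains a neighbor of each endpoint of $Q$. However, none of its three parts touches $\inte Q$. For $P_u\setminus Q$ this holds because $P_u$ is induced, and for $X_i$ because $Q\subseteq T_u$. Finally, each vertex of $H\cap N[\inte Q]$ has depth greater than $2t$ and thus lies in the branch of $u$, which $P_{u'}$ avoids. This contradicts Lemma~\ref{lem:hole}.

Hence the vertices of kind (b) have measure at most $1/6$, and those of kind (c) have measure at least $\frac56-\frac12-\frac16=\frac16$. This holds for every $i\leq p$. By averaging, there is $u\in H$ such that $T_u$ meets $N[X_i]$ for at least $p/6$ indices $i\leq p$. As $|T_u|\leq 3t+1$ and $6(3t+1)\leq 20t$, some vertex of $T_u$ is as claimed.
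\end{claimproof}

\paragraph*{Second phase.}
This phase starts in the first round in which the presented set, call it $H$, is not compact. It lasts for the rest of the game.

\begin{claim}\label{cl:far}
There are connected sets $A,B\subseteq H$, each of measure greater than $1/6$, whose distance in $G[H]$ is greater than $t$.
\end{claim}
\begin{claimproof}
Let $c$ be a vertex of the path $X$ given by Lemma~\ref{lem:gyarfas} for $H$. As $H$ is not compact, some component $B$ of $G[H]-\Ball_H(c,2t)$ has measure greater than $1/6$. Let $D$ be the component of $G[H]-\Ball_H(c,t)$ containing $B$, and let $A=H\setminus D$. Since $N[X]\cap H\subseteq\Ball_H(c,t)$, we have $\mu(D)\leq 1/2$, and so $\mu(A)>1/3$. The set $A$ is connected, as it consists of $\Ball_H(c,t)$ and of components attached to this ball. Every $A$--$B$ path in $G[H]$ meets $\Ball_H(c,t)$ and ends outside $\Ball_H(c,2t)$, so it has more than $t$ edges.
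\end{claimproof}

We fix such $A$ and $B$ once and for all. Every set $H_i\subseteq H$ presented in the second phase is big, so it meets both $A$ and $B$. Let $P_i$ be a shortest path in $G[H_i]$ from $N[A]\cap H_i$ to $B\cap H_i$. Its $s$-th vertex is at distance at most $s$ from $A$ in $G[H]$, so $P_i$ has more than $t$ vertices. We answer with the path $X_i$ formed by the first $t$ of them.

Note that only the first vertex of $P_i$ lies in $N[A]$. Hence this vertex has a neighbor in $A$, while $\inte X_i$ does not touch $A$. Moreover, $\inte X_i$ touches neither $B$, by the distance bound, nor $P_i\setminus X_i$, as $P_i$ is induced.

\begin{claim}\label{cl:second}
Any two answers $X_i,X_j$ of the second phase touch.
\end{claim}
\begin{claimproof}
Suppose they do not. If $X_j$ touches $P_i\setminus X_i$, then let
\[
Q=X_i\qquad\text{and}\qquad K=A\cup X_j\cup(P_i\setminus X_i).
\]
Otherwise $X_j$ does not touch $P_i$ at all, and we let
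\[
Q=X_j\qquad\text{and}\qquad K=A\cup P_i\cup B\cup(P_j\setminus X_j).
\]
In both cases $K$ is connected, because the listed parts are connected and consecutive parts touch. The first part contains a neighbor of the first vertex of $Q$, and the last part contains a neighbor of the last vertex of $Q$. No part touches $\inte Q$, contradicting Lemma~\ref{lem:hole}.
\end{claimproof}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
Follow the strategy above for $m$ rounds, and let $p$ of them belong to the first phase. If $p\geq 20m/21$, then Claim~\ref{cl:first} gives the conclusion with $j=p$. Otherwise, by Claim~\ref{cl:second}, the set $X_m$ meets $N[X_i]$ for each of the $m-p>m/21$ indices $i$ of the second phase. Then one of the $t$ vertices of $X_m$ satisfies the conclusion with $j=m$.
\end{proof}

\section{Degenerate \texorpdfstring{$C_{>t}$}{C>t}-free graphs have small treewidth}\label{sec:tw}

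We play the game once more, against a different adversary.

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Let $G$ be $d$-degenerate and $C_{>t}$-free, and let $s=21(d+1)^2t^2$.

\begin{claim}\label{cl:sep}
For every measure on $G$ there is a set $Z$ of at most $s$ vertices such that $G-Z$ has no big component.
\end{claim}
\begin{claimproof}
Answer by the strategy of Lemma~\ref{lem:game}, and write $Y_i=X_1\cup\dots\cup X_i$, with $Y_0=\emptyset$. In round $i$, the adversary presents the big component $H_i$ of $G-\cl(Y_{i-1})$, as long as there is one. The answers are then pairwise disjoint. A vertex of $H_j$ lies outside $Y_{j-1}$ and has at most $d$ neighbors there, so it belongs to $N[X_i]$ for at most $d+1$ indices $i\leq j$. By Lemma~\ref{lem:game}, the game ends after $m\leq 21(d+1)t$ rounds. Take $Z=\cl(Y_m)$. Lemma~\ref{lem:cl} gives $|Z|\leq(d+1)tm\leq s$.
\end{claimproof}

The rest is the usual passage from separators to tree decompositions~\cite{RS}. We prove by induction on $|C|$ that if $C\subseteq V(G)$ and $|N(C)|\leq 6s$, then $G[N[C]]$ has a tree decomposition of width at most $7s$ with $N(C)$ inside one bag. The case $C=V(G)$ is the theorem.

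The statement is trivial for $C=\emptyset$. Otherwise, pick $v\in C$, let $U=N(C)\cup\{v\}$, and apply Claim~\ref{cl:sep} to the uniform measure on $U$. Each component of $G-Z$ contains at most $\lfloor\frac56(6s+1)\rfloor=5s$ vertices of $U$. Create the bag $\beta=(U\cup Z)\cap N[C]$, of size at most $7s+1$. For each component $C'$ of $G[C\setminus\beta]$ we have $N(C')\subseteq\beta$, and $N(C')\setminus Z$ is a subset of $U$ that lies in one component of $G-Z$. Thus $|N(C')|\leq 6s$. Since $v\notin C'$, induction gives a decomposition of $G[N[C']]$, which we attach to $\beta$ at a bag containing $N(C')$.
\end{proof}

\section{\texorpdfstring{\cmso}{CMSO2} properties and the algorithm}\label{sec:mso}

In this section we prove Theorem~\ref{thm:main}. Let $\psi$ be the conjunction of $\phi$ with a sentence expressing $d$-degeneracy, and call $S\subseteq V(G)$ a \emph{solution} if $G[S]\models\psi$. Let $k$ be the bound from Theorem~\ref{thm:tw}.

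We assume that $V(G)=\{1,\ldots,n\}$ with $n\geq 2$, and we replace each weight $\wei(v)$ by $2^n\wei(v)+2^{v-1}$. Now distinct sets have distinct weights, and the heaviest solution is also optimal for the original weights.

\subsection{Signatures}

The following lemma is due to Lokshtanov, Pilipczuk, and Rz\k{a}\.zewski~\cite{LPR}. We prove the version we need.

\begin{lemma}\label{lem:sig}
Given a graph $F$ of treewidth at most $k$ with $V(F)\subseteq\{1,\ldots,n\}$ and a set $B\subseteq V(F)$, one can compute in polynomial time a \emph{signature} $\sig(F,B)$ so that:
\begin{itemize}[nosep]
\item for each $B$, there are $n^{\Oh(|B|+1)}$ possible signatures; and
\item if $\sig(F,B)=\sig(F',B)$, then $F$ and $F'$ are $\psi$-equivalent over $B$.
\end{itemize}
\end{lemma}
\begin{proof}
Compute a rooted tree decomposition of $F$ of width at most $k$, with at most two children per node. Mark the root and, for each $v\in B$, one node whose bag contains $v$. Then close the set of marked nodes under lowest common ancestors, which gives $r\leq 2|B|+1$ marked nodes. Cutting the edge above each marked node other than the root splits the tree into subtrees $T_1,\ldots,T_r$. The only marked node of $T_i$ is its root. By the closure property, at most two marked nodes have their parent in $T_i$: at most one for each child of the root of $T_i$.

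Let $F_i$ be the subgraph of $F$ induced by the union of the bags of $T_i$, so that $F=F_1\cup\dots\cup F_r$. Let $\bar b_i$ list, in increasing order, the vertices of $F_i$ that belong to $B$ or to some $F_j$ with $j\neq i$. Each of them lies in the bag of the root of $T_i$, or in the bag of a marked node with parent in $T_i$. So $\bar b_i$ has at most $\ell=3(k+1)$ entries. Using Proposition~\ref{prop:types}, define
\[
\sig(F,B)=\big(\bar b_i,\ \type(F_i,\bar b_i)\big)_{i=1,\ldots,r}.
\]
Each term takes $n^{\Oh(1)}$ values, which proves the first assertion.

Suppose that $F'=F'_1\cup\dots\cup F'_r$ receives the same signature, and let $K$ meet $F$ and $F'$ only within $B$. Give fresh names to the vertices of $F'$ that occur in none of the tuples. This changes neither the types nor the isomorphism class of $K\cup F'$. Now each of $F_i$ and $F'_i$ shares only entries of $\bar b_i$ with $K$ and with the graphs $F_j,F'_j$ for $j\neq i$. By Proposition~\ref{prop:types}, we can therefore turn $K\cup F$ into $K\cup F'$ by replacing $F_i$ with $F'_i$ for $i=1,\ldots,r$ in turn, without changing the truth value of $\psi$.
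\end{proof}

\subsection{The recursion}

The procedure $\Solve(W,B)$ takes disjoint sets $W,B\subseteq V(G)$ and returns a family of subsets of $W$. If $W=\emptyset$, it returns $\{\emptyset\}$. Otherwise it proceeds as follows.
\begin{enumerate}
\item Compute $\mathcal{Z}(G[W])$ by Lemma~\ref{lem:family}. For each $Z$ in this family, partition $W\setminus Z$ into sets $W_1,W_2$ that do not touch and have at most $\frac56|W|$ vertices each.
\item For each such $Z$ and each $Y\subseteq Z$ with $|Y|\leq\gamma\log 2n$, form the \emph{candidates}
\[
Y\cup S_1\cup S_2\qquad\text{for all }S_1\in\Solve(W_1,B\cup Y)\text{ and }S_2\in\Solve(W_2,B\cup Y).
\]
\item Discard the candidates $S$ for which $G[S\cup B]$ is not $d$-degenerate. For the others, compute $\sig(G[S\cup B],B)$, which is possible by Theorem~\ref{thm:tw}. Return the heaviest candidate of each signature.
\end{enumerate}
To obtain the partition in Step~1, add the components of $G[W\setminus Z]$ to $W_1$, largest first, until $|W_1|\geq|W|/6$ or none is left. Then $|W_2|\leq\frac56|W|$, and $W_1$ is a single component or has fewer than $|W|/3$ vertices.

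The algorithm calls $\Solve(V(G),\emptyset)$. Every returned set induces a graph of treewidth at most $k$, so Proposition~\ref{prop:types} lets us test whether it is a solution. We output the heaviest solution found, or report that there is none.

\subsection{Correctness}

The algorithm outputs only solutions. So suppose that a solution exists, and let $S^\ast$ be the heaviest one. Borrowing a term from~\cite{GLPPR}, call a pair $(W,B)$ \emph{lucky} if $N(W)\cap S^\ast\subseteq B\subseteq S^\ast\setminus W$. As $(V(G),\emptyset)$ is lucky, correctness follows from the next lemma.

\begin{lemma}
If $(W,B)$ is lucky, then $S^\ast\cap W\in\Solve(W,B)$.
\end{lemma}
\begin{proof}
We use induction on $|W|$; the case $W=\emptyset$ is clear. By Lemma~\ref{lem:family}, there is $Z\in\mathcal{Z}(G[W])$ such that $Y=Z\cap S^\ast$ has at most $\gamma\log 2n$ vertices. For $i=1,2$ we have $N(W_i)\subseteq N(W)\cup Z$, so the pair $(W_i,B\cup Y)$ is lucky. By induction, $S^\ast\cap W$ is a candidate. It is not discarded, since $B\subseteq S^\ast$.

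Let $S$ be the returned candidate with the same signature as $S^\ast\cap W$; then $\wei(S)\geq\wei(S^\ast\cap W)$. Let $K=G[S^\ast\setminus W]$. Every edge between $W$ and $S^\ast\setminus W$ has an endpoint in $B$, so
\[
K\cup G[(S^\ast\cap W)\cup B]=G[S^\ast]\qquad\text{and}\qquad K\cup G[S\cup B]=G[(S^\ast\setminus W)\cup S].
\]
By Lemma~\ref{lem:sig}, the set $(S^\ast\setminus W)\cup S$ is a solution. It is at least as heavy as $S^\ast$, so it equals $S^\ast$. Hence $S=S^\ast\cap W$.
\end{proof}

\subsection{Complexity analysis}

Each recursive call multiplies $|W|$ by at most $5/6$, so the recursion has depth $\Oh(\log n)$. A call makes $n^{\Oh(\log n)}$ direct subcalls, two for each pair $(Z,Y)$. Hence there are $n^{\Oh(\log^2 n)}$ calls in total.

The set $B$ gains $\Oh(\log n)$ vertices per level, so $|B|=\Oh(\log^2 n)$ throughout. By Lemma~\ref{lem:sig}, every returned family has size $n^{\Oh(\log^2 n)}$. Therefore a call forms $n^{\Oh(\log^2 n)}$ candidates, and it spends polynomial time on each of them. The total running time is $n^{\Oh(\log^2 n)}$, which proves Theorem~\ref{thm:main}.

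\end{document}
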